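# A short self-contained proof of explicit entropy concentration under linear constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikonomou and Grünwald proved an explicit, non-asymptotic version of Jaynes's entropy concentration theorem. It has two forms, one depending on the alphabet size and one depending on the number of constraints. Their proofs use a lattice-point theorem for convex bodies, two sharp entropy inequalities, and the Berry–Esseen theorem for convex sets. We prove both forms from Stirling's formula and the Chernoff and McDiarmid inequalities. Our bounds are at least as strong throughout the parameter range, and the second form no longer excludes binding inequality constraints.

## 1. Statements

A word $x\in\{1,\dots,m\}^n$, with $m\ge2$, has a frequency vector $f=f(x)$. For a set $\mathcal E$ of frequency vectors, $\#\mathcal E$ is the number of words with $f\in\mathcal E$.

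We are given finitely many constraints, each of the form $a_i\cdot f=b_i$ or $a_i\cdot f\le b_i$, and weights $\beta_i>0$. Let $p$ maximize $H(p)=-\sum_jp_j\ln p_j$ over the probability vectors satisfying the constraints. As in [OG], assume that all $p_j>0$. There are then Lagrange multipliers with
$$-\ln p_j=\lambda_0+\sum_i\lambda_ia_{ij},$$
where $\lambda_i\ge0$ for inequalities and $\lambda_i=0$ unless $a_i\cdot p=b_i$. Put $\Lambda=\sum_i|\lambda_i|\beta_i$.

Fix $\delta,\vartheta>0$. Let $\mathcal C$ be the set of frequency vectors that violate the $i$th constraint by at most $\delta\beta_i$, for every $i$. For $q\in\{1,2\}$ put
$$\mathcal A=\{f\in\mathcal C:\|f-p\|_q\le\vartheta\},\qquad \mathcal B=\mathcal C\setminus\mathcal A .$$

### The first form

Let $d=m-1$, $\vartheta_\infty=\min_i\beta_i/\|a_i\|_1$ and $g(t)=t\ln t$. For a nonempty proper subset $I$ of the alphabet let $y_I=2p(I)-1$. Define
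$$c=\min_I\frac{\operatorname{artanh}y_I}{2y_I},\qquad h(\zeta)=g(p_{\max}+\tfrac\zeta2)-g(p_{\max})+g(p_{\min}-\tfrac\zeta2)-g(p_{\min}),$$
where the quotient is $1/2$ at $y_I=0$. These are the quantities $c(\varphi^*)$ and $h_2$ of [OG]. Finally, put
$$\psi=c\vartheta^2-h(\zeta)-\Lambda\delta,\qquad R=\frac{e^{-m/12}}{\sqrt{p_1\cdots p_m}}\Big(1-\frac\zeta2\sum_j\frac1{p_j}\Big).$$

**Theorem 1.** *Let $q=1$ and $m\ge3$. Suppose that $0<\zeta\le\min(\vartheta,p_{\min},\delta\vartheta_\infty)$, $\zeta<2/\sum_jp_j^{-1}$ and $n\ge m/(2\zeta)$. Then*
$$\#\mathcal A\ \ge\ KR\Big(\zeta-\frac m{2n}\Big)^{d}e^{n\psi}\,\#\mathcal B,$$
*where*
$$K:=\frac{(n/2\pi)^{d/2}}{2^m\,d!}\ \ge\ K_0:=\frac{(m/2)^{-d/2}}{2\sqrt{2\pi}\,\Gamma(\frac d2+1)\,(1+\sqrt{8\zeta/m})^m}.$$

Theorem 3.14 of [OG] is this inequality with $K_0$ in place of $K$. In their notation $\zeta=\alpha\vartheta$ and $K_0R=C_0C_1$, and the hypotheses are those of their Lemma 3.12. Their definition of $\vartheta_\infty$ prints a maximum over the two kinds of constraint where their proof needs a minimum. With the maximum, $\mathcal A$ can be empty.

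### The second form

Regard the centred rows $j\mapsto a_{ij}-a_i\cdot p$ as elements of $L^2(p)$, with norms $\sigma_i$, not all zero. Let $v_1,\dots,v_\ell$ be an orthonormal basis of their span, and let $V(j)=(v_1(j),\dots,v_\ell(j))$. Writing $|\cdot|$ for the Euclidean norm, put
$$\mu=\sum_jp_j|V(j)|^3,\qquad \rho=\min_{i:\,\sigma_i>0}\frac{b_i-a_i\cdot p+\delta\beta_i}{\sigma_i}.$$
For linearly independent constraints, $\ell,\mu,\rho$ are the $\ell,\mu_3,\rho_1(\delta)$ of [OG]. Let $\chi_\ell$ be the chi-squared distribution function with $\ell$ degrees of freedom, and let
$$s=\sum_j\sqrt{p_j(1-p_j)}\quad(q=1),\qquad s=\Big(1-\sum_jp_j^2\Big)^{1/2}\quad(q=2).$$

**Theorem 2.** *If $\vartheta\sqrt n\ge s$ and $D:=\chi_\ell(n\rho^2)-75\mu/\sqrt n>0$, then*
$$\frac{\#\mathcal B}{\#\mathcal C}\le\frac1D\exp\Big(2\Lambda\delta n-\frac q2(\vartheta\sqrt n-s)^2\Big).$$

Theorem 4.1 of [OG] has $115\ell^{1/2}$ or $400\ell^{1/4}$ in place of $75$, and $1/2$ in place of $q/2$. It also assumes that no inequality is binding at $p$. The condition $\vartheta\sqrt n\ge s$ and the positivity of the denominator are implicit there, since its proof uses both.

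Section 6 deduces the remaining main statements of [OG]: the sample-size thresholds (Theorems 3.15 and 4.4) and concentration at a single vector (Theorem 3.17).

## 2. Previous work and what is new

Asymptotic versions are due to Jaynes [Ja], Csiszár [Cs] and Grünwald [Gr], among others. For the explicit theorems I know of no proof other than that of [OG].

**The first form.** The proof in [OG] uses Wills's lattice-point theorem, the Ho–Yeung entropy bound and the Ordentlich–Weinberger refinement of Pinsker's inequality. It also estimates a sum of Stirling factors over all frequency vectors, which takes a separate appendix.

Here a union bound replaces that sum, a rounding map replaces Wills's theorem, and two convexity observations replace the entropy inequalities. This gains a factor of order $n^{d/2}$. It also repairs a step: for $m=3$, Proposition 3.10 of [OG] claims about $\frac\pi3(n\zeta)^2$ frequency vectors within distance $\zeta$ of $p$, but this hexagon contains only about $\frac34(n\zeta)^2$.

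**The second form.** Here the difficulty is a lower bound on the probability of a small ball. [OG] obtain it from the Berry–Esseen theorem for convex sets [Be, CF]. We keep their reduction to a ball and their use of McDiarmid's inequality, and we prove the ball estimate directly in about a page.

Dimension-free estimates for balls are known. See Bentkus [Be] and, with explicit constants, Raič [Ra]. They were recently extended to ellipsoids by Zhilova [Zh] and to all convex sets by Ling [Li]. What is new here is the short proof, in particular Lemma 3. It needs no Gaussian perimeter bound, no construction of cutoff functions, no Fourier analysis and no Stein equation. It combines Kane's rotation argument [Ka] with the absorption step of classical smoothing inequalities. The induction that follows is Bergström's method [Bg].

**Tools.** Beyond calculus, we use three textbook facts.

- *Stirling.* For $x>0$, $\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{r}$ with $0<r<1/(12x)$.
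- *Chernoff.* For $0<v<w<1$, $\Pr(\mathrm{Bin}(n,v)\ge nw)\le e^{-n\,\mathrm{kl}(w,v)}$, where $\mathrm{kl}(w,v)=w\ln\frac wv+(1-w)\ln\frac{1-w}{1-v}$.
- *McDiarmid* [Mc]. If a function $W$ of $n$ independent variables changes by at most $b$ when one variable changes, then $\Pr(W>\mathbb EW+t)\le e^{-2t^2/(nb^2)}$ for $t\ge0$.

## 3. From counting to probability

We use the standard change of measure. Let $P$ be the law of a word whose letters are independent with law $p$. The multiplier formula gives
$$P(x)=\exp\Big(-nH(p)-n\sum_i\lambda_i\,a_i\cdot(f-p)\Big).\tag{1}$$
If $f\in\mathcal C$, the $i$th term of the sum is at most $|\lambda_i|\delta\beta_i$. Hence
$$\#\mathcal B\le e^{n(H(p)+\Lambda\delta)}\,P(\|f-p\|_q>\vartheta).\tag{2}$$

## 4. Proof of Theorem 1

**Few words are far from $p$.** This step is the tail bound of Weissman et al. [W], which builds on Hoeffding [Ho]. We include a proof.

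If $\|f-p\|_1>\vartheta$, then $f(I)>p(I)+\vartheta/2$ for some $I$. Fix $I$ and put $y=y_I$ and $z=y+\vartheta$. We may assume $z<1$, since otherwise this event is empty. The function
$$F(z)=\int_0^z\operatorname{artanh}t\,dt=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)}$$
is convex as a function of $z^2$, so $F(z)-F(y)\ge\frac{F'(y)}{2y}(z^2-y^2)$. Therefore
$$\mathrm{kl}\Big(\frac{1+z}2,\frac{1+y}2\Big)=F(z)-F(y)-F'(y)(z-y)\ge\frac{F'(y)}{2y}(z-y)^2\ge c\vartheta^2 .$$
Chernoff's bound, a union bound over $I$, and (2) give
$$\#\mathcal B\le2^m e^{n(H(p)+\Lambda\delta-c\vartheta^2)}.\tag{3}$$

**Many frequency vectors are near $p$.** If $w\in\mathbb R^m$ has sum $n$, its fractional parts sum to an integer $k$. Round up the $k$ coordinates with the largest fractional parts, breaking ties by index, and round the others down. The sum is preserved. The total upward movement is at most $k-k^2/m\le m/4$, so $w$ moves by at most $m/2$ in $\ell_1$.

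This map commutes with translation by integer vectors of sum zero. Its fibres are therefore lattice translates of one another, and each has volume $1$ in the coordinates $w_1,\dots,w_d$.

Put $r=n\zeta-m/2$. The region $\sum_{j\le d}|w_j-np_j|\le r/2$ has volume $r^d/d!$, and $\|w-np\|_1\le r$ on it. Rounding it and dividing by $n$ gives at least
$$\frac{n^d}{d!}\Big(\zeta-\frac m{2n}\Big)^d\tag{4}$$
distinct vectors $f$ with $\|f-p\|_1\le\zeta$. They have positive entries and lie in $\mathcal A$, because $\zeta\le\min(\vartheta,p_{\min},\delta\vartheta_\infty)$.

**Each of them has many words.** For any frequency vector with positive entries, Stirling's formula gives
$$\#\{f\}\ge e^{-m/12}(2\pi n)^{-d/2}(f_1\cdots f_m)^{-1/2}e^{nH(f)}.\tag{5}$$
If $\|f-p\|_1\le\zeta$, then $f$ is a convex combination of the points $p+\frac\zeta2(e_j-e_k)$, $j\ne k$. Since $g$ is convex, each of these has entropy at least $H(p)-h(\zeta)$. Since $H$ is concave, so does $f$. Also, by $e^{-t}\ge1-t$ and $\ln t\le t-1$,
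$$\prod_j\Big(\frac{p_j}{f_j}\Big)^{1/2}\ge1-\frac12\sum_j\frac{f_j-p_j}{p_j}\ge1-\frac\zeta2\sum_j\frac1{p_j}.$$
Thus $\#\{f\}\ge R(2\pi n)^{-d/2}e^{n(H(p)-h(\zeta))}$. Multiplying by (4) and comparing with (3) proves the inequality with $K$.

**Comparison of constants.** We have $\sqrt{8\zeta/m}\ge2/\sqrt n$ and $(m/d)^{d/2}\ge3/2$. Stirling's formula gives $\Gamma(\frac d2+1)/d!\ge2^{-1/2}e^{-1/24}(e/(2d))^{d/2}$. Since $\sqrt{32\pi/e}<6.1$,
$$\frac K{K_0}=\sqrt{2\pi}\Big(\frac{nm}{16\pi}\Big)^{d/2}\frac{\Gamma(\frac d2+1)}{d!}\Big(1+\sqrt{8\zeta/m}\Big)^m\ge2.5\Big(\frac{\sqrt n+2}{6.1}\Big)^d .$$
Now $\zeta<2/\sum_jp_j^{-1}\le2/m^2$, so $n>m^3/4$. If $m=3$, then $n\ge7$ and the right side exceeds $1.4$. If $m\ge4$, then $n\ge17$ and $\sqrt n+2>6.1$. In both cases $K\ge K_0$. ∎

## 5. Proof of Theorem 2

Let $\gamma_t=N(0,tI)$ on $\mathbb R^\ell$. For a finite signed measure $\Delta$, let $\|\Delta\|=\sup_B|\Delta(B)|$, where $B$ ranges over all closed Euclidean balls.

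**Lemma 3.** *If $\Delta$ is a probability measure minus $\gamma_n$, then for every $\tau>0$*
$$\|\Delta\|\le2\|\Delta*\gamma_\tau\|+6.2\sqrt{\tau/n}.$$

*Proof.* For a ball $B$ of positive radius let $u(x)=\gamma_\tau(B-x)$. We first bound $\eta=\gamma_n(\frac18\le u\le\frac78)$.

Take independent $G\sim\gamma_n$ and $Z,Z'\sim\gamma_\tau$. Then
$$\int u(1-u)\,d\gamma_n=\Pr(G+Z\in B,\ G+Z'\notin B).$$
Take independent $Y,Y'\sim\gamma_{n+\tau}$, and put $Y_t=Y\cos t+Y'\sin t$ and $\omega=\arccos\frac n{n+\tau}$. For every $t$, the pair $(Y_t,Y_{t+\omega})$ has the same law as $(G+Z,G+Z')$.

The squared distance from $Y_t$ to the centre of $B$ is a trigonometric polynomial in $t$ of degree at most two. So $\{t\in\mathbb R/2\pi\mathbb Z:Y_t\in B\}$ consists of at most two arcs. Hence the set of $t$ with $Y_t\in B$ and $Y_{t+\omega}\notin B$ has length at most $2\omega$. Averaging over $t$ gives $\int u(1-u)\,d\gamma_n\le\omega/\pi$. Since $\omega\le2\tan\frac\omega2\le\sqrt{2\tau/n}$, Markov's inequality gives
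$$\eta\le\frac{64}{7\pi}\sqrt{2\tau/n}.\tag{6}$$

Next, $u$ is a continuous function of the distance to the centre of $B$, and it decreases strictly to $0$. (Condition on the Gaussian coordinates orthogonal to the radial direction to reduce this to an interval on the line.) So for $0<t<1$ the set $E_t=\{u\ge t\}$ is a ball or is empty, and
$$(\Delta*\gamma_\tau)(B)=\int u\,d\Delta=\int_0^1\Delta(E_t)\,dt .$$

Given a ball $B_0$, take $B$ concentric with it. As the radius of $B$ varies, the value of $u$ on the boundary of $B_0$ runs through $(0,1)$. We choose the radius as follows.

- If $\Delta(B_0)\ge0$, arrange that $B_0=E_{7/8}$. For $\frac18\le t\le\frac78$ we have $E_t\supseteq B_0$, so $\Delta(E_t)\ge\Delta(B_0)-\eta$.
- If $\Delta(B_0)<0$, arrange that $B_0=E_{1/8}$. For the same $t$ we have $E_t\subseteq B_0$, so $\Delta(E_t)\le\Delta(B_0)+\eta$.

For all other $t$ use $|\Delta(E_t)|\le\|\Delta\|$. In both cases
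$$\|\Delta*\gamma_\tau\|\ge\tfrac34\big(|\Delta(B_0)|-\eta\big)-\tfrac14\|\Delta\| .$$
Insert (6), take the supremum over $B_0$, and note that $96\sqrt2/(7\pi)<6.2$. ∎

**Lemma 4.** *Let $X\sim Q$ have mean $0$, covariance $I$ and $\mathbb E|X|^3=\mu<\infty$. Then $\Delta_n=Q^{*n}-\gamma_n$ satisfies $\|\Delta_n\|\le75\mu/\sqrt n$ for all $n\ge1$.*

*Proof.* Let $Z\sim\gamma_1$. Jensen's inequality gives $\mu\ge\ell^{3/2}\ge1$. Cauchy–Schwarz gives $\mathbb E|Z|^3\le\ell\sqrt{\ell+2}\le\sqrt3\,\mu$.

The measure $\kappa_t=(Q-\gamma_1)*\gamma_t$ has density $\mathbb E\phi_t(x-X)-\mathbb E\phi_t(x-Z)$, where $\phi_t$ is the density of $\gamma_t$. Expand $\phi_t(x-v)$ to second order in $v$. The polynomial terms cancel, since $X$ and $Z$ have the same first two moments. The integral remainder has $L^1(dx)$ norm at most $\frac16|v|^3t^{-3/2}\int|\phi'''|$, where $\phi$ is the standard normal density on $\mathbb R$. Since $\int|\phi'''|=(2+8e^{-3/2})/\sqrt{2\pi}<1.52$,
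$$\|\kappa_t\|_{L^1}\le0.7\mu\,t^{-3/2}.\tag{7}$$

Put $\tau=36\mu^2$. Replacing the summands by Gaussians one at a time, and writing $Q^{*k}=\gamma_k+\Delta_k$, gives
$$\Delta_n*\gamma_\tau=\sum_{k=0}^{n-1}Q^{*k}*\kappa_{n-1-k+\tau}=n\kappa_{n-1+\tau}+\sum_{k=1}^{n-1}\Delta_k*\kappa_{n-1-k+\tau}.$$
Translates of balls are balls, so $\|\Delta_k*\kappa_t\|\le\|\Delta_k\|\,\|\kappa_t\|_{L^1}$.

Assume the lemma for $1\le k<n$, which is no assumption when $n=1$. Then (7) gives
$$\|\Delta_n*\gamma_\tau\|\le0.7\mu\Big(\frac1{\sqrt n}+75\mu\sum_{k=1}^{n-1}k^{-1/2}(n-1-k+\tau)^{-3/2}\Big).$$
Put $M=n+\tau-2\ge n$. Comparing the $k$th term with the integral over $[k-1,k]$, the sum is at most
$$\int_0^{n-1}x^{-1/2}(M-x)^{-3/2}\,dx=\frac2M\sqrt{\frac{n-1}{\tau-1}}\le\frac2{\mu\sqrt{35n}} .$$
Lemma 3 now yields $\sqrt n\,\|\Delta_n\|\le1.4\mu(1+150/\sqrt{35})+37.2\mu<75\mu$. ∎

**Proof of Theorem 2.** Under $P$, the vector $S=\sum_{t=1}^nV(x_t)$ is a sum of i.i.d. vectors with mean $0$ and covariance $I$. Expanding the $i$th centred row in the basis $v_1,\dots,v_\ell$ and applying Cauchy–Schwarz gives $n|a_i\cdot(f-p)|\le\sigma_i|S|$. So $|S|\le n\rho$ implies
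$$|a_i\cdot(f-p)|\le b_i-a_i\cdot p+\delta\beta_i\quad\text{for all }i.$$
Such a word has $f\in\mathcal C$. The right side equals $\delta\beta_i$ whenever $\lambda_i\ne0$, so by (1) the word has probability at most $e^{-n(H(p)-\Lambda\delta)}$. By Lemma 4,
$$\#\mathcal C\ge e^{n(H(p)-\Lambda\delta)}P(|S|\le n\rho)\ge e^{n(H(p)-\Lambda\delta)}D.\tag{8}$$

Since $\mathbb E(f_j-p_j)^2=p_j(1-p_j)/n$, we have $\mathbb E\|f-p\|_q\le s/\sqrt n$. Changing one letter changes $\|f-p\|_q$ by at most $2^{1/q}/n$. For $q=1,2$, McDiarmid's inequality therefore gives
$$P(\|f-p\|_q>\vartheta)\le e^{-\frac q2(\vartheta\sqrt n-s)^2}.$$
Insert this in (2) and divide by (8). ∎

*Remark.* Since $\mathbb E|S|^2=n\ell$, Markov's inequality proves (8) with $1-\ell/(n\rho^2)$ in place of $D$. So for $n>\ell/\rho^2$ there is a bound of the same form that needs neither lemma. The lemmas are needed to reach the full range and the constants of [OG].

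## 6. The remaining statements of [OG]

**Theorem 3.15.** Let $\varepsilon>0$, and let $\zeta$ be as in Theorem 1 with $\psi>0$. Put
$$L=\ln\frac1{\varepsilon K_0R\zeta^d},\qquad n_0=\frac m{2\zeta},\qquad n_1=\frac m{\sqrt{2\zeta\psi}}.$$
The claim is that $\#\mathcal A\ge\#\mathcal B/\varepsilon$ whenever $n\ge\max(n_0,L/\psi)+n_1$. For such $n$,
$$-d\ln\Big(1-\frac{n_0}n\Big)\le\frac{dn_0}{n-n_0}\le\frac{mn_0}{n_1}=n_1\psi\le n\psi-L .$$
This says that $K_0R(\zeta-\frac m{2n})^de^{n\psi}\ge1/\varepsilon$, so Theorem 1 gives the claim.

[OG] minimize this threshold over $\zeta$, under the extra restriction $\zeta\le p_{\min}(c\vartheta^2-\Lambda\delta)/h(p_{\min})$. That restriction implies $\psi\ge0$, because $h$ is convex and $h(0)=0$. At an endpoint where $\psi=0$ or $R=0$ the threshold is infinite. Their minimum is therefore covered.

**Theorem 4.4.** Let $4\Lambda\delta<\vartheta^2$ and $0<\varepsilon<1$. Consider the bound of Theorem 2 with the weaker constants of [OG], on the half-line of real $n$ where $\vartheta\sqrt n\ge s$ and the denominator is positive. It is continuous, is at least $1$ or blows up at the left end, and tends to $0$.

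So the equation "bound $=\varepsilon$" has a largest root $N$ on this half-line, and $\#\mathcal B/\#\mathcal C\le\varepsilon$ for all $n\ge N$. After taking logarithms, this is the equation that defines $N_1$ (for $q=1$) and $N_2$ (for $q=2$) in [OG].

**Theorem 3.17.** Let $q=1$, and let $f^*$ be a frequency vector with $\|f^*-p\|_\infty\le1/n$. The hypotheses of [OG] include $n\ge1/(\delta\vartheta_\infty)$, which gives $f^*\in\mathcal C$, and
$$n(c\vartheta^2-\Lambda\delta)\ge(1.375m-1)\ln n+(1.2+1.5\vartheta)m+\tfrac12\sum_j\ln f_j^*+\ln\frac4\varepsilon .$$
The logarithms presuppose that $f_j^*\ge1/n$ for all $j$, so $n\ge m$. The claim is that $\#\{f^*\}\ge\#\mathcal B/\varepsilon$.

By concavity of $H$,
$$H(p)-H(f^*)\le\sum_j(p_j-f_j^*)\ln\frac1{f_j^*}\le\frac m{2n}\ln n .$$
Inequalities (3) and (5) do not involve $\zeta$, and they now give
$$\begin{aligned}\ln\frac{\#\{f^*\}}{\#\mathcal B}&\ge n(c\vartheta^2-\Lambda\delta)-(m-\tfrac12)\ln n-1.7m+0.9-\tfrac12\sum_j\ln f_j^*\\&\ge\ln\frac1\varepsilon+\big[(0.375m-0.5)\ln n-0.5m+2.2\big].\end{aligned}$$
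The bracket is positive for $2\le m\le4$. For $m\ge5$ it is positive because $\ln n>1.6$. This proves the claim.
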